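# The equivariant Chern–Connes character without excision

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Voigt's theorem that, for totally disconnected groups, there is a multiplicative Chern–Connes character from equivariant Kasparov theory to equivariant local cyclic homology. We quote only the universal property of $KK^G$ and Bott periodicity. Everything about cyclic homology is proved from the definitions, by computing with cyclic rotations of words.

## 1. Introduction

Throughout, $G$ is a second countable, totally disconnected, locally compact group.

**Theorem** (Voigt [V2, Theorem 13.4]). *For separable $G$-$C^*$-algebras $A,B$ there are additive maps*
$$\mathrm{ch}^G_*:KK^G_*(A,B)\to HL^G_*(A,B),\qquad *=0,1,$$
*which take the Kasparov product to the composition product, and take the class of an equivariant $*$-homomorphism to its class in $HL^G_0$.*

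### Previous work

Cuntz [C] constructed a multiplicative bivariant character for locally convex algebras, using the Cuntz–Quillen excision theorem [CQ2]. For trivial $G$ the theorem above is due to Puschnigg [P2, P3]; see also Meyer's book [M3]. These constructions rest on excision, as does the recent character of Datta and Mukherjee for bornological algebras [DM].

The only proof of the equivariant theorem that I know is Voigt's. In even degree it uses equivariant excision, adapted from [M1, V1], and the theory of isoradial subalgebras. In odd degree it also uses analytic free products, a tensor product map for $X$-complexes, Cuntz's description of $KK^G$ by universal extensions, and the Toeplitz computation of [C].

### What is new

The statement is Voigt's. The proof below uses none of the machinery just listed.

1. **Excision is replaced by one explicit chain map** (§5). It multiplies each block of quotient letters in a word into the next ideal letter, and gives split exactness directly.
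2. **The odd case is reduced to a trace of $2\times2$ matrices** (§7). Applying the homotopy operator twice to the Bott projection gives an explicit operator on words, homotopic to the scalar $-2\pi\mathrm i$.
3. **Two estimates for left multiplication drive the analysis** (§3). They replace spectral radii, isoradial subalgebras, quasi-freeness and partial completions.

We do not reprove excision for non-split extensions, which is not part of the theorem. In even degree our character equals Voigt's, by the uniqueness in (K1) below. In odd degree the theorem does not single out a character, and we make no comparison.

Several ideas are borrowed. The word model of the $X$-complex and the Cartan homotopy formula come from Cuntz and Quillen [CQ1]. The action of $\mathcal TE$ in §5 is a simplified relative of one in Meyer's proof of excision [M1]. Almost multiplicative maps, the parameter $R$ of §3, and the use of Bott elements go back to Puschnigg [P1, P3]. Making approximations equivariant by means of $\mathcal K_G$ is Voigt's idea, which we combine with Fell's absorption trick. The normalisation by $\sqrt{2\pi\mathrm i}$ is Cuntz's.

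### The two quoted results

**(K1) Universal property** (Thomsen [T]; in this form Meyer [M2, §6]). Let $F$ be a functor from separable $G$-$C^*$-algebras to an additive category. Suppose that $F$ is

- *homotopy invariant*;
- *stable*: it inverts $A\otimes\mathbb K(H')\to A\otimes\mathbb K(H)$ for all separable $G$-Hilbert spaces $0\ne H'\subset H$;
- *split exact*: $F(K)\oplus F(Q)\to F(E)$ is invertible for each extension $K\to E\to Q$ split by an equivariant $*$-homomorphism.

Then $F$ extends uniquely to an additive functor on the category $KK^G$.

**(K2) Bott periodicity** (Kasparov [K]). The suspension $\Sigma A=C_0((0,1),A)$ is an additive functor on $KK^G$, and $KK^G_1(A,B)=KK^G_0(A,\Sigma B)$. There is a generator $\beta$ of $K_0(\Sigma^2\mathbb C)\cong\mathbb Z$ with the following properties. The class $\beta_A=\beta\otimes1_A\in KK_0^G(A,\Sigma^2A)$ is invertible. The product of $x\in KK^G_p(A,B)$ and $y\in KK^G_q(B,C)$ is
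$$\Sigma^p(y)\circ x\quad(p+q\le1),\qquad\qquad \beta_C^{-1}\circ\Sigma(y)\circ x\quad(p=q=1).$$
Up to sign, $\beta$ is the reduced class of a line bundle of degree $\pm1$ on $S^2$.

## 2. Definitions

We recall the definition of $HL^G$ from [V2].

**Modules.** Bornological vector spaces are convex and separated, and their tensor products are not completed. Their bounded sets are called *small*. A *disk* is an absolutely convex set. In the *fine* bornology the small sets are the bounded subsets of finite-dimensional subspaces.

A *$G$-module* is a bornological vector space with an action of $G$ by bounded maps, such that each small set is fixed pointwise by an open subgroup. A *$G$-algebra* is a $G$-module with a bounded equivariant associative product.

Let $\mathcal O_G$ be the algebra of locally constant compactly supported functions on $G$, with pointwise product, conjugation action and fine bornology. An *anti-Yetter–Drinfeld (AYD) module* is a $G$-module with a compatible essential action of $\mathcal O_G$. It carries a natural automorphism $T$. A *module map* is an equivariant $\mathcal O_G$-linear map.

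The main example is $\mathcal O_G\otimes V$ for a $G$-module $V$. Its elements are functions of $g\in G$, and **we write all formulas at a fixed point $g$**. Here $T$ is the action of $g^{-1}$. If $V$ is a tensor product, applying $g^{-1}$ to just one factor is also a bounded module map, because a compact subset of $G$ acts on a small set through finitely many maps.

A *paracomplex* is a $\mathbb Z/2$-graded AYD module with an odd bounded module map $\partial$ such that $\partial^2=1-T$. The bounded module maps between paracomplexes form an ordinary complex $\mathrm{Hom}(X,Y)$. We write $H_*(X,Y)$ for its homology and $\simeq$ for chain homotopy.

**The paracomplex $X(B)$.** For a $G$-algebra $B$ let $\mathcal TB=\bigoplus_{n\ge1}B^{\otimes n}$, and let $\mathcal T^+B$ be its unitalisation. We write elementary tensors as words $[a_1]\cdots[a_n]$. Put $\omega(a,b)=[ab]-[a][b]$ and
$$\omega(a_1,\dots,a_m)=\begin{cases}\omega(a_1,a_2)\cdots\omega(a_{m-1},a_m)&m\text{ even},\\ [a_1]\,\omega(a_2,a_3)\cdots\omega(a_{m-1},a_m)&m\text{ odd}.\end{cases}$$
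In [V2] these are the forms $da_1\cdots da_m$ and $a_1da_2\cdots da_m$. We call $m$ the *weight*. Up to sign, such a form equals $[a_1]\cdots[a_m]$ plus shorter words. So the forms give a second decomposition $\mathcal T^+B\cong\bigoplus_{m\ge0}B^{\otimes m}$.

Let $\langle S\rangle$ be the disked hull of all forms, of all weights $m\geq 0$, with entries in $S$. The sets $\langle S\rangle$ with $S\subset B$ small generate the bornology of $\mathcal T^+B$, and $\mathcal TB$ has the subspace bornology.

The paracomplex $X(B)=X_G(\mathcal TB)$ has even part $\mathcal O_G\otimes\mathcal TB$. Its odd part is the quotient of $\mathcal O_G\otimes\mathcal T^+B\otimes\mathcal TB$, with elements written $x\,dy$, by the relations
$$x\,d(yz)=xy\,dz+(g^{-1}z)x\,dy.\tag{1}$$
The differentials are $x\mapsto dx$ and $x\,dy\mapsto xy-(g^{-1}y)x$.

**$C^*$-algebras.** Let $\mathcal K_G\subset\mathbb K(L^2G)$ be the algebra of locally constant compactly supported kernels, with the fine bornology. It is a directed union of matrix algebras $M$. For a $G$-$C^*$-algebra $A$, let $A^\infty$ be the union of the fixed point algebras $A^U$ over compact open subgroups $U$, and put
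$$\underline A=A^\infty\otimes\mathcal K_G,\qquad F(A)=X(\underline A).$$
Thus $\underline A$ is the directed union of the $C^*$-algebras $A^U\otimes M$. Its small sets are the precompact subsets of these algebras.

**Localisation.** A paracomplex $P$ is *primitive* if it is generated by a small disk $Z$. This means that each small set lies in a finite sum $\sum f_jg_jZ$ with $f_j\in\mathcal O_G$ and $g_j\in G$. A module map on $P$ is then bounded as soon as the image of $Z$ is small. A chain map is a *local equivalence* if it induces isomorphisms on $H_*(P,-)$ for all primitive $P$.

The small disks $Z+\partial Z$ in a paracomplex $X$ generate a directed system $(X_i)$ of primitive subparacomplexes. Let $\widetilde X\to X$ be its homotopy colimit, that is, the total paracomplex of the bar resolution:
$$\widetilde X=\bigoplus_{q\ge0}\ \bigoplus_{i_0<\dots<i_q}X_{i_0}[q].$$
(This resolution is described recursively in [V2, §4].) With $^c$ denoting completion, the definition is
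$$HL^G_*(A,B)=H_*\big(\widetilde{F(A)}{}^{\,c},\widetilde{F(B)}{}^{\,c}\big).$$

Let $\mathbf D$ be the graded additive category of paracomplexes with morphism spaces $\mathbf D_*(X,Y)=H_*(\widetilde X,\widetilde Y)$.

**Lemma 1.** *Every class in $H_*(X,Y)$ lifts uniquely to $\mathbf D_*(X,Y)$. Local equivalences lift to isomorphisms.*

*Proof.* The part of $\widetilde X$ with all indices $\le j$ is homotopy equivalent to $X_j$, by the usual contraction that appends the index $j$. A bounded module map from a primitive paracomplex to $\widetilde X$ factors through one of these parts, and a bounded module map to $X$ factors through some $X_j$. Hence $\widetilde X\to X$ is a local equivalence.

Let $C$ be the cone of a local equivalence. Filtering by $q$ exhibits $\mathrm{Hom}(\widetilde X,C)$ as the limit of a tower of surjections. Their kernels are products of the acyclic complexes $\mathrm{Hom}(X_{i_0}[q],C)$, so the limit is acyclic. Thus $H_*(\widetilde X,-)$ inverts local equivalences. Applied to $\widetilde Y\to Y$, this gives the first claim. The second follows from Yoneda's lemma. ∎

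Completion gives maps $\mathbf D_*(F(A),F(B))\to HL^G_*(A,B)$ that respect composition and the classes of homomorphisms. **It therefore suffices to construct the character with values in $\mathbf D$.**

## 3. Words

A disk $D$ in a $G$-algebra is *multiplicative* if $DD\subset D$. From now on, *algebra* means a $G$-algebra in which each small set lies in a multiple of a small multiplicative disk. *Homomorphisms* are bounded and equivariant.

The $G$-algebras $\underline A$ qualify. Indeed, if $W$ is a precompact subset of a Banach algebra and $\sup_{w\in W}\|w\|<1$, then $\bigcup_n W^n$ is precompact.

Say that an operator *has bound $c$* on a disk $V$ if it maps $V$ into $cV$. The definition of $\langle S\rangle$ gives the following test.

> $(*)$ Let $\mathcal TB$ act on a vector space containing a disk $V$. If $[a]$ has bound $c\ge1$ and $\omega(a,b)$ has bound $1$ on $V$ for all $a,b\in S$, then every element of $\langle S\rangle$ has bound $c$ on $V$.

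Let $\mathbf x=(x_1,\dots,x_m)$ and $a\mathbf x=(ax_1,x_2,\dots,x_m)$. Expanding the definitions gives
$$\begin{array}{lll}
m\text{ even:}&[a]\,\omega(\mathbf x)=\omega(a,\mathbf x),&\omega(a,b)\,\omega(\mathbf x)=\omega(a,b,\mathbf x),\\[2pt]
m\text{ odd:}&[a]\,\omega(\mathbf x)=\omega(a\mathbf x)-\omega(a,\mathbf x),&\omega(a,b)\,\omega(\mathbf x)=\omega(a,b\mathbf x)-\omega(ab,\mathbf x)+\omega(a,b,\mathbf x).
\end{array}\tag{2}$$
Hence, for $D$ multiplicative, $a,b\in D$ and $R\ge1$, left multiplication satisfies:
$$[a]\text{ has bound }2\quad\text{and}\quad\omega(a,b)\text{ has bound }3/R\quad\text{on }\langle RD\rangle.\tag{3}$$

Define $\Delta:\mathcal TB\to\mathcal T^+B\otimes B\otimes\mathcal T^+B$ by
$$\Delta([a_1]\cdots[a_n])=\sum_{j=1}^n[a_1]\cdots[a_{j-1}]\otimes a_j\otimes[a_{j+1}]\cdots[a_n].$$
We abbreviate this as $\Delta x=\sum x'\otimes a\otimes x''$. On words of length $n$ in $\mathcal O_G\otimes\mathcal TB$, put
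$$\tau([a_1]\cdots[a_n])=[g^{-1}a_n][a_1]\cdots[a_{n-1}],\qquad N=1+\tau+\dots+\tau^{n-1}.$$
Note that $\tau^n=T$ on such words.

**Lemma 2.**

(a) *The product of $\mathcal T^+B$, the map $\Delta$, and the map $x[a]\mapsto x\otimes a$ are bounded.*

(b) *Via $x\,d[a]\leftrightarrow x[a]$, both parts of $X(B)$ are bornologically isomorphic to $\mathcal O_G\otimes\mathcal TB$. The differentials become*
$$N:X_0\to X_1,\qquad 1-\tau:X_1\to X_0.$$

*Proof.* (a) Let $S\subset cD$, with $c\geq1$ and $D$ small and multiplicative. Take $R=3c^2$. Then (3) and $(*)$ give $\langle S\rangle\langle S\rangle\subset2c\langle RD\rangle$, so the product is bounded.

The last map is bounded because it sends $x\,\omega(a,b)$ to $x\otimes ab-x[a]\otimes b$.

The map $\Delta$ is a derivation. So it sends a form of weight $m$ with entries in $S$ to a signed sum of at most $2m$ elements of the small set $\langle S\rangle\langle S\rangle\otimes(S\cup SS)\otimes\langle S\rangle$. Replacing $S$ by $2S$ absorbs the factor $2m\le2^m$.

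(b) The map $x\,dy\mapsto\sum(g^{-1}y'')\,x\,y'[a]$ respects (1). By (1) it is inverse to $x[a]\mapsto x\,d[a]$. Both maps are bounded by (a). The formulas for the differentials follow by substitution. ∎

We use this model of $X(B)$ from now on. Every equivariant *linear* map $f$ acts letter by letter and gives a module map $X(f)$ commuting with $\tau$ and $N$. If $f$ is a homomorphism, then $X(f)$ is bounded.

## 4. Smooth homotopies and matrices

Let $I_0B=C^\infty[0,1]\otimes B$, the algebraic tensor product. Declare $W\subset I_0B$ small if the values $w(t)$ and $\dot w(t)$, for $w\in W$ and $t\in[0,1]$, form a small set in $B$. This is an algebra in our sense: if $D$ is multiplicative, so is $\{w: w(t),\dot w(t)\in\frac12D\text{ for all }t\}$. A *smooth homotopy* is a homomorphism into $I_0B$.

**Lemma 3.** *There is a natural odd bounded module map $h:X(I_0B)\to X(B)$ with*
$$\partial h+h\partial=X(\mathrm{ev}_1)-X(\mathrm{ev}_0).$$

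*Proof.* On words of length $n$, let $\delta_i$ differentiate the $i$-th letter and then evaluate all letters at $t$. Put $h=\int_0^1k\,dt$, where $k$ is given on $X_0$ and $X_1$ respectively by
$$k_0=\sum_{1\le i<m\le n}\tau^{n-m}\delta_i,\qquad k_1=\delta_n.\tag{4}$$
We have $\delta_{i+1}\tau=\tau\delta_i$, with indices modulo $n$. Therefore
$$(1-\tau)k_0=\sum_i(1-\tau^{n-i})\delta_i,\qquad k_1N=\sum_i\tau^{n-i}\delta_i,\qquad k_0(1-\tau)=\sum_i\delta_i-N\delta_n.$$
So in both degrees $\partial k+k\partial=\sum_i\delta_i=\frac d{dt}X(\mathrm{ev}_t)$. Integrating gives the formula.

For boundedness, write $\Delta x=\sum x'\otimes w\otimes x''$. Then
$$\tfrac d{dt}x(t)=\sum x'(t)[\dot w(t)]x''(t),\qquad k_0x=\sum\big(g^{-1}x''(t)\big)\big(\tfrac d{dt}x'(t)\big)[w(t)],$$
and $k_1(x[w])=x(t)[\dot w(t)]$. By Lemma 2(a), $k$ maps each small set into a small disk independent of $t$. Each integrand is continuous with values in a finite-dimensional space, so its integral lies in the same disk. ∎

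For $1\le d\le\infty$, let $M_d$ be the algebra of finitely supported $d\times d$ matrices, with trivial action and fine bornology. Let $\epsilon_B:B\to M_d\otimes B$ be the map $b\mapsto e_{11}\otimes b$. Define $\mathrm{Tr}:X(M_d\otimes B)\to X(B)$ by
$$\mathrm{Tr}\big([m_1\otimes b_1]\cdots[m_n\otimes b_n]\big)=\mathrm{tr}(m_1\cdots m_n)\,[b_1]\cdots[b_n].$$
This map is natural in $B$ and commutes with $\tau$. The same formula holds for forms in place of words, and a product of matrix units has trace $0$ or $1$. So $\mathrm{Tr}$ is a bounded chain map.

**Lemma 4.**

(a) *$\mathrm{Tr}$ is a homotopy inverse of $X(\epsilon_B)$.*

(b) *If $\phi,\psi:B\to C$ are homomorphisms with $\phi(B)\psi(B)=\psi(B)\phi(B)=0$, then $X(\phi+\psi)\simeq X(\phi)+X(\psi)$.*

*Proof.* (a) Clearly $\mathrm{Tr}\,X(\epsilon_B)=1$. Let $P_\pm$ be the eigenprojections of the flip on $\mathbb C^d\otimes\mathbb C^d$. Conjugation by $P_++e^{\pi\mathrm it}P_-$ gives a smooth homotopy from $\mathrm{id}\otimes\epsilon_B$ to $\epsilon_{M_d\otimes B}$. By naturality and Lemma 3,
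$$X(\epsilon_B)\,\mathrm{Tr}=\mathrm{Tr}\,X(\mathrm{id}\otimes\epsilon_B)\simeq\mathrm{Tr}\,X(\epsilon_{M_d\otimes B})=1.$$

(b) Let $p_t$ be a smooth path of projections in $M_2$ from $e_{11}$ to $e_{22}$. Apply Lemma 3 to $e_{11}\otimes\phi+p_t\otimes\psi$ and compose with $\mathrm{Tr}$. ∎

## 5. Split exactness

A split extension amounts to an algebra $E$ with an idempotent endomorphism $\theta$. Put $K=\ker\theta$, $Q=\theta(E)$ and $\kappa=1-\theta:E\to K$. Let $\iota:K\to E$ be the inclusion.

**Proposition 5.** *The inclusions induce a homotopy equivalence $X(K)\oplus X(Q)\to X(E)$.*

*Proof.* **Step 1: a retraction $r:X(E)\to X(K)$.** Since $E=K\oplus Q$ as a $G$-module, it suffices to define $r$ on words
$$w=u_1[k_1]\,u_2[k_2]\cdots u_p[k_p]\,u_{p+1},$$
where $k_j\in K$ and the $u_j$ are possibly empty words in $Q$. Let $\bar u\in Q^+$ denote the product of the letters of $u$. Put $r_0w=0$ if $p=0$, and otherwise
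$$r_0w=[(g^{-1}\bar u_{p+1})\bar u_1k_1]\,[\bar u_2k_2]\cdots[\bar u_pk_p].$$
Put $r_1w=r_0w$ if $w$ ends in a letter of $K$, and $r_1w=0$ otherwise. Directly from the formula,
$$r_0\tau w=\begin{cases}r_0w&\text{if $w$ ends in a letter of }Q,\\ \tau r_0w&\text{if $w$ ends in a letter of }K.\end{cases}\tag{5}$$
This gives $r_0(1-\tau)=(1-\tau)r_1$.

If $w$ has length $n$, exactly $p$ of the words $w,\tau w,\dots,\tau^{n-1}w$ end in a letter of $K$. By (5), their images under $r_1$ are $r_0w,\tau r_0w,\dots,\tau^{p-1}r_0w$. This gives $r_1N=Nr_0$.

So $r=(r_0,r_1)$ commutes with the differentials. It is natural in $(E,\theta)$, is the identity on $X(K)$, and vanishes on $X(Q)$.

**Step 2: $r$ is bounded.** Let the free algebra $\mathcal T^+E$ act on $\mathcal TK$ by
$$\lambda([a])\big([k]y\big)=[\theta(a)k]\,y+[\kappa a][k]\,y\qquad(a\in E,\ k\in K,\ y\in\mathcal T^+K).$$
With $\Delta x=\sum x'\otimes a\otimes x''$, and $\theta$ acting letter by letter, we have
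$$r_1(x[a])=\lambda(x)[\kappa a],\qquad r_0x=\sum\lambda\big((g^{-1}\theta x'')\,x'\big)[\kappa a].$$
Indeed, for a word $w$ as above, only its last $K$-letter contributes to the sum. By Lemma 2(a), it remains to show that $x\otimes k\mapsto\lambda(x)[k]$ is bounded.

By (2), $\lambda([a])=\lambda_0(a)+\lambda_1(a)$, where on forms of weight $m$
$$\lambda_0(a)\,\omega(\mathbf k)=\begin{cases}\omega(a\mathbf k)&m\text{ odd},\\ \omega(\theta(a)\mathbf k)&m\text{ even},\end{cases}\qquad\lambda_1(a)\,\omega(\mathbf k)=(-1)^m\omega(\kappa a,\mathbf k).$$
The point is that $\lambda_0$ is multiplicative, while $\lambda_1$ raises the weight. Multiplicativity gives
$$\lambda(\omega(a,b))=\lambda_1(ab)-\lambda_0(a)\lambda_1(b)-\lambda_1(a)\lambda_0(b)-\lambda_1(a)\lambda_1(b).$$
Given a small $S\subset E$, choose a small multiplicative disk $D$ and $c\ge1$ with
$$S\cup\theta S\cup\kappa S\cup\kappa(SS)\subset cD.$$
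Put $R=4c^2$ and $V=\langle R(D\cap K)\rangle\cap\mathcal TK$, and let $a,b\in S$. On $V$, the operator $\lambda_0(a)$ has bound $c$, while $\lambda_1(a)$ and $\lambda_1(ab)$ have bound $c/R$. So $\lambda([a])$ has bound $2c$, and $\lambda(\omega(a,b))$ has bound $4c^2/R=1$. By $(*)$, $\lambda(\langle S\rangle)V\subset2cV$. Since $V$ is small and contains $[k]$ for all $k\in S\cap K$, this proves boundedness.

**Step 3: $X(\iota)r\simeq1-X(\theta)$.** Give the direct sum of algebras $E'=E\oplus Q$ the idempotent endomorphism $\theta'(a,q)=(q,q)$. Its kernel is $E$. Let $r':X(E')\to X(E)$ be the associated retraction.

Put $\phi(a)=(a,0)$ and $\psi(a)=(0,\theta a)$. The homomorphism $\phi+\psi:E\to E'$ intertwines $\theta$ and $\theta'$, and restricts to $\iota$ on the kernels. So $X(\iota)r=r'X(\phi+\psi)$ by naturality. Also $r'X(\phi\theta+\psi)=0$, because $\phi\theta+\psi$ takes values in $\theta'(E')$. By Lemma 4(b),
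$$X(\iota)r=r'\big(X(\phi+\psi)-X(\phi\theta+\psi)\big)\simeq r'\big(X(\phi)-X(\phi\theta)\big)=1-X(\theta).$$
Hence $(r,X(\theta)):X(E)\to X(K)\oplus X(Q)$ is the required homotopy inverse. ∎

## 6. The even character

Call an algebra *tame* if it has a submultiplicative norm, bounded on small sets, such that each small set $W$ with $\|W\|:=\sup_{w\in W}\|w\|<1$ lies in a small multiplicative disk. By the remark at the start of §3, $\underline A$ and $M_d\otimes\underline A$ are tame for their $C^*$-norms.

If $B$ is tame, then so is $I_0B$ with the supremum norm. To see this, let $W\subset I_0B$ be small with $\|W\|<\rho<1$. Choose a small multiplicative disk $D$ and $c>0$ such that $W$ has values in $\rho D$ and derivatives in $cD$. Then $W^n$ has values in $\rho^nD$ and derivatives in $nc\rho^{n-1}D$, so $\bigcup_nW^n$ is small. The subalgebra of loops
$$L_0B=\{w\in I_0B:w(0)=w(1)\}$$
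is then tame as well.

**Lemma 6.** *Let $\eta:B\to C$ be an isometric homomorphism of tame algebras. Suppose there are bounded equivariant linear maps $p_n:C\to B$ with $\eta p_n\to1$ in norm, uniformly on small sets. Then $X(\eta)$ is a local equivalence.*

*Proof.* Call a sequence $f_n:B_1\to B_2$ of bounded equivariant linear maps between tame algebras *almost multiplicative* if $\|f_n(ab)-f_n(a)f_n(b)\|\to0$ uniformly on small sets.

*Claim. For such a sequence, if $P$ is primitive and $u:P\to X(B_1)$ is a bounded module map, then $X(f_n)u$ is bounded for all large $n$.*

Since $P$ is generated by one small disk, it suffices to fix a small set $S\subset B_1$ and show that $\mathcal Tf_n\langle S\rangle$ is small for all large $n$. Take $n$ so large that, with $f=f_n$, the small set
$$W=\{f(ab)-f(a)f(b):a,b\in S\}$$
has norm less than $1/4$. Choose $c\ge1$ and a small multiplicative disk $D$ containing $4W$ and $c^{-1}f(S)$. Put $R=6c^2$. For $a,b\in S$, (3) shows that left multiplication by
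$$\mathcal Tf(\omega(a,b))=[f(ab)-f(a)f(b)]+\omega(fa,fb)$$
has bound $\frac12+3c^2/R=1$ on $\langle RD\rangle$, and that $[fa]$ has bound $2c$. By $(*)$, $\mathcal Tf\langle S\rangle\subset2c\langle RD\rangle$. This proves the claim.

Since $\eta$ is isometric, $p_n\eta\to1$ uniformly on small sets too. So the sequence $p_n$ is almost multiplicative, and so are the linear paths
$$(1-t)+t\,\eta p_n:C\to I_0C,\qquad(1-t)+t\,p_n\eta:B\to I_0B.$$

Let $P$ be primitive and let $u:P\to X(C)$ be a cycle. The claim and Lemma 3 give $u\simeq X(\eta)\big(X(p_n)u\big)$ for large $n$, with all maps bounded. So $X(\eta)$ is surjective on $H_*(P,-)$.

Now let $u:P\to X(B)$ be a cycle such that $X(\eta)u$ is the boundary of some $v$. For large $n$ we get $u\simeq X(p_n)X(\eta)u$, and this is the boundary of the bounded map $X(p_n)v$. This gives injectivity. ∎

**Proposition 7.** *The functor $F$, with values in the even part of $\mathbf D$, is split exact, homotopy invariant and stable.*

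*Proof.* **Split exactness.** The functor $A\mapsto\underline A$ preserves split extensions, so Proposition 5 applies.

**Homotopy invariance.** Let $IA=C([0,1],A)$. The inclusion $\eta_A:I_0\underline A\to\underline{IA}$ is isometric, and it is bounded by Arzelà–Ascoli. The Bernstein operators
$$(p_nw)(t)=\sum_{j=0}^n\binom nj t^j(1-t)^{n-j}\,w(j/n)$$
are bounded equivariant maps $\underline{IA}\to I_0\underline A$. They are norm contractions converging pointwise to the identity, so they converge uniformly on precompact sets. By Lemmas 6 and 1, $X(\eta_A)$ is invertible in $\mathbf D$. Lemma 3 now gives $F(\mathrm{ev}_0)=F(\mathrm{ev}_1)$.

**Stability.** Let $H\neq0$ be a separable $G$-Hilbert space of dimension $d\le\infty$. Its smooth vectors, those with open stabiliser, form a dense subspace. By Gram–Schmidt, any smooth unit vector $v_1$ extends to an orthonormal basis $(v_a)$ of smooth vectors. Viewing elements as kernels on $G\times G$, define
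$$\eta:M_d\otimes\underline A\to\underline{A\otimes\mathbb K(H)},\qquad\eta(k)(s,t)=\sum_{a,b}k_{ab}(s,t)\otimes|sv_a\rangle\langle tv_b|.$$
In the other direction, put
$$p_n(k)_{ab}(s,t)=\langle sv_a|\,k(s,t)\,|tv_b\rangle\in A^\infty\qquad(a,b\le n),$$
with all other entries zero. These maps are equivariant. They are bounded because the functions $s\mapsto sv_a$ are locally constant and take smooth vectors as values.

The map $\eta$ is conjugation by the unitary $\xi(s)\mapsto s\,\xi(s)$ of $L^2(G,H)$, so it is an isometric homomorphism. The maps $\eta p_n$ are compressions by projections on $L^2(G,H)$ that tend strongly to $1$. Hence $\eta p_n\to1$ uniformly on precompact subsets of $A\otimes\mathbb K(L^2(G,H))$.

By Lemmas 6 and 4(a), the homomorphism
$$\eta\epsilon:\underline A\to\underline{A\otimes\mathbb K(H)},\qquad k(s,t)\mapsto k(s,t)\otimes|sv_1\rangle\langle tv_1|,$$
induces an isomorphism in $\mathbf D$. Given $0\ne H'\subset H$, choose $v_1\in H'$. The resulting isomorphisms for $H'$ and $H$ form a commuting triangle with $F(A\otimes\mathbb K(H'))\to F(A\otimes\mathbb K(H))$. So this map is invertible. ∎

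By (K1), $F$ extends to an additive functor on $KK^G$, which we again call $F$. This is the even character.

## 7. The odd character

Let $LA=\{w\in IA:w(0)=w(1)\}$. The Bernstein operators preserve endpoint values. So by Lemma 6, $\eta_A:L_0\underline A\to\underline{LA}$ also induces an isomorphism in $\mathbf D$. On loops, the operator $h$ of Lemma 3 is an odd cycle. Put
$$\hat\sigma_A=h\circ X(\eta_A)^{-1}\in\mathbf D_1(F(LA),F(A)),$$
and let $\sigma_A\in\mathbf D_1(F(\Sigma A),F(A))$ be its restriction along $\Sigma A\subset LA$. Both are natural for equivariant $*$-homomorphisms.

**Lemma 8.** *For all $y\in KK^G_0(A,B)$ we have $F(y)\,\sigma_A=\sigma_B\,F(\Sigma y)$.*

*Proof.* Consider the additive category whose objects are the odd morphisms of $\mathbf D$, and whose morphisms are pairs of even morphisms forming a commuting square. The functor $A\mapsto\sigma_A$ into this category satisfies the hypotheses of (K1), because its two components $F\Sigma$ and $F$ do. So it extends to $KK^G$. By uniqueness, the components of the extension are $F\Sigma$ and $F$. ∎

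**Lemma 9.** *We have $\sigma_A\,\sigma_{\Sigma A}\,F(\beta_A)=c\cdot\mathrm{id}$, where $c=\pm2\pi\mathrm i$ is independent of $A$.*

*Proof.* **The Bott projection.** For $(s,t)\in[0,1]^2$ put $u=e^{2\pi\mathrm is}$ and $\vartheta=\pi t/2$. Define a unit column vector $\xi$ and a projection $p$ by
$$\xi=\big(1+(u-1)\sin^2\vartheta,\ \ (u-1)\sin\vartheta\cos\vartheta\big),\qquad p=\xi\xi^*.$$
We have $\xi=(u,0)$ on the edge $t=1$, and $\xi=(1,0)$ on the other three edges. So $p=e_{11}$ on the boundary, and $p$ defines a line bundle of degree $\pm1$ on $S^2$. Thus $\beta=\pm([p]-[e_{11}])$.

Let $p_s,p_t$ be the partial derivatives of $p$, and put
$$\mu=\iint\mathrm{tr}(p\,p_tp_s)\,ds\,dt,\qquad\mu'=\iint\mathrm{tr}(p\,p_sp_t)\,ds\,dt.$$
By Stokes' theorem,
$$\mu'-\mu=\int\mathrm{tr}(p\,dp\wedge dp)=\int d\xi^*\wedge d\xi=\oint\xi^*d\xi=-2\pi\mathrm i.\tag{6}$$

**Reduction to words.** Let $B=\underline A$. The entries of $p$ are Laurent polynomials in $u$ whose coefficients are smooth in $t$. So $\phi_p(b)=p\otimes b$ is a homomorphism $B\to M_2\otimes L_0L_0B$, where $t$ is the outer loop variable. Define $\phi_{e_{11}}$ in the same way.

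Let $\nu=\eta_{LA}\circ L_0(\eta_A):L_0L_0B\to\underline{LLA}$. Naturality of $h$ gives
$$\hat\sigma_A\,\hat\sigma_{LA}\,X(\nu)=h\circ h.$$
Let $j:\Sigma^2A\to LLA$ be the inclusion. Then $\sigma_A\sigma_{\Sigma A}=\hat\sigma_A\hat\sigma_{LA}F(j)$. Since $\mathrm{Tr}$ is natural and inverts the corner embedding,
$$F(j)F(\beta_A)=\pm X(\nu)\,\mathrm{Tr}\,\big(X(\phi_p)-X(\phi_{e_{11}})\big).$$
The operator $h$ kills words of constant loops. So it suffices to prove
$$z:=h\circ h\circ\mathrm{Tr}\circ X(\phi_p)\simeq-2\pi\mathrm i\quad\text{on }X(B).$$

**Computation of $z$.** By (4), on words of length $n$ the operator $h\circ h$ is the double integral of
$$\sum_{i<m}\tau^{n-m}\delta^s_m\delta^t_i\quad\text{on }X_0,\qquad\qquad\sum_{i<m}\tau^{n-m}\delta^s_i\delta^t_n\quad\text{on }X_1.$$
For $a\neq b$, the operator $\delta^s_a\delta^t_b\,\mathrm{Tr}\,X(\phi_p)$ multiplies a word by the trace of a product of $n$ matrices. These are $p_s$ in place $a$, $p_t$ in place $b$, and $p$ elsewhere.

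Since $p\,p_s\,p=p\,p_t\,p=0$, this trace vanishes unless $a$ and $b$ are cyclically adjacent. Its integral is $\mu$ if $a\equiv b+1$, and $\mu'$ if $b\equiv a+1 \pmod n$. For $n=2$ both congruences hold, and the integral is $\mu+\mu'$ because $p_t=p\,p_t+p_t\,p$.

Let $n\ge2$.

- On $X_0$, the pairs with $m=i+1$ contribute $\mu\sum_{m=2}^n\tau^{n-m}$, and the pair $(i,m)=(1,n)$ contributes $\mu'$.
- On $X_1$, the pairs with $i=1$ contribute $\mu\sum_{m=2}^n\tau^{n-m}$, and the pair $(i,m)=(n-1,n)$ contributes $\mu'$.

For $n=1$ the sums are empty. Let $\Pi$ be the projection onto words of length one. Then, in both degrees and for all $n$,
$$z=\mu(N-\tau^{n-1})+\mu'(1-\Pi),\qquad\text{so}\qquad\tau z=\mu(\tau N-T)+\mu'\tau(1-\Pi).$$
The map $\Pi$ is bounded: it sends $\omega(a,b)$ to $[ab]$ and kills all forms of weight greater than $2$.

Now regard $\tau$, $N$, $T$ and $\Pi$ as chain maps acting in both degrees. The identity map $X_0\to X_1$ is a homotopy $\tau\simeq1$. The identity map $X_1\to X_0$ is a homotopy $N\simeq0$. Hence $\Pi=\Pi N\simeq0$ and $T=1-(1-\tau)N\simeq1$. By (6),
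$$z\simeq\tau z\simeq\mu'-\mu=-2\pi\mathrm i.\qquad∎$$

### Proof of the theorem

Fix $\gamma\in\mathbb C$ with $\gamma^2=c$. Define
$$\mathrm{ch}(x)=\begin{cases}F(x)&x\in KK^G_0(A,B),\\ \gamma^{-1}\sigma_BF(x)&x\in KK^G_1(A,B)=KK^G_0(A,\Sigma B).\end{cases}$$
These maps are additive and have the required value on $*$-homomorphisms.

Let $x\in KK^G_*(A,B)$ and $y\in KK^G_*(B,C)$, with Kasparov product $x\cdot y$ as described in (K2). We check that $\mathrm{ch}(y)\circ\mathrm{ch}(x)=\mathrm{ch}(x\cdot y)$.

- If $x$ is even, this is the functoriality of $F$.
- If $x$ is odd and $y$ is even, Lemma 8 gives
$$\mathrm{ch}(y)\,\mathrm{ch}(x)=\gamma^{-1}F(y)\sigma_BF(x)=\gamma^{-1}\sigma_CF(\Sigma y\circ x)=\mathrm{ch}(x\cdot y).$$
- If both are odd, Lemmas 8 and 9 give
$$\mathrm{ch}(y)\,\mathrm{ch}(x)=c^{-1}\sigma_CF(y)\sigma_BF(x)=c^{-1}\sigma_C\sigma_{\Sigma C}F(\Sigma y\circ x)=F(\beta_C^{-1}\circ\Sigma y\circ x)=\mathrm{ch}(x\cdot y).$$

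Composing with the completion maps $\mathbf D_*(F(A),F(B))\to HL^G_*(A,B)$ gives $\mathrm{ch}^G_*$. ∎
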